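\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\dd}{\dagger}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\mm}{\mathcal{E}}
\newcommand{\tsnr}{{\text{\footnotesize{SNR}}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pf}{\emph{Proof}: }
\newcommand{\epf}{\hfill$\square$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{On the Exact Capacity of Noncoherent Block Fading Channels and the Cost of Training}
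\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity of the Rayleigh block fading channel with one transmit antenna and no prior channel knowledge is determined exactly at every signal-to-noise ratio ($\tsnr$), under two kinds of power constraint. First, a peak constraint is imposed on the energy of each block of $m$ symbols, and the receiver has $N$ antennas. It is shown that the input distributed uniformly on a sphere achieves the capacity at every $\tsnr$ if and only if $m\ge\max\{N+1,3\}$. This gives the capacity and the minimum bit energy in explicit form.

In the second part, the single-antenna channel is considered under an average power constraint, with or without an additional peak constraint. For every $m\ge3$ and every $\tsnr$, the optimal input is shown to be on-off: each block is either silent or uniformly distributed on one sphere. The capacity is therefore the maximum of an explicit function of one variable. The condition $m\ge3$ cannot be relaxed. Finally, the exact solution is compared with training-based transmission under the peak constraint. A pilot symbol is shown to be strictly suboptimal at every $\tsnr$, but to cost at most $\log(1+N\,\tsnr/3)$ nats per block, whatever the block length.
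\end{abstract}

\section{Introduction}

A wireless receiver does not know the fading in advance. Whatever it learns about the channel, through pilots or through the data, is paid for out of the time and energy available for communication. The basic model for this problem is the Rayleigh block fading channel of Marzetta and Hochwald \cite{MH}, in which the fading is constant over $m$ symbols and independent between blocks. Its capacity is the benchmark for every training-based scheme. Marzetta and Hochwald showed that the optimal input has an isotropically distributed direction, and they optimized the distribution of its magnitude numerically. That distribution, and with it the capacity, has not been identified analytically at a general $\tsnr$, even for a single antenna; see, e.g., \cite{YDR,LKD}.

One line of work has addressed the structure of the optimal input. Following Smith \cite{Smith}, Abou-Faycal \emph{et al.} \cite{Abou} proved that the optimal magnitude for $m=1$ takes finitely many values, and further properties of this case are given in \cite{Favano}. Discreteness under peak constraints was established for block fading and more general conditionally Gaussian channels by Gursoy \emph{et al.} \cite{GPV} and Chan \emph{et al.} \cite{Chan}. Chowdhury and Goldsmith \cite{CG} showed that the optimal magnitude of the single-antenna block fading channel has finite support under an average power constraint. These results do not say how many mass points there are.

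A second line of work is asymptotic. Hochwald and Marzetta \cite{HM} showed that a constant magnitude becomes optimal as $m\to\infty$, and also as $\tsnr\to\infty$ when $m>2$. High-$\tsnr$ expansions for multiple antennas were obtained by Zheng and Tse \cite{ZT} and by Yang \emph{et al.} \cite{YDR}. At low $\tsnr$, the role of flash and on-off signaling was clarified in \cite{Verdu,HuangMeyn,SH,SV}. Between these extremes, upper and lower bounds are available \cite{YDKP,LKD}. They are numerically close at moderate and high $\tsnr$, but have not been shown to meet.

Training-based schemes are usually evaluated through capacity lower bounds, as in the work of Hassibi and Hochwald \cite{HH}. Gursoy \cite{Gursoy} instead studied their exact capacity and energy efficiency under a peak constraint on each block, and proved that the optimal magnitude has finitely many mass points. His computations pointed to two further phenomena. A single mass point was optimal at the low-to-medium $\tsnr$ values examined, and the training-based capacity was very close to the noncoherent one. The present paper takes these observations as its starting point, and asks for the noncoherent capacity itself and for its distance from the training-based capacity.

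Our contributions are as follows:
\begin{itemize}
\item Under a peak constraint and with $N$ receive antennas, we prove that the uniform distribution on a sphere is optimal at every $\tsnr$ if and only if $m\ge\max\{N+1,3\}$ (Theorem \ref{thm:peak}).

\item For the single-antenna channel with $m\ge3$, we prove that an on-off input is optimal under any average and peak power constraints (Theorem \ref{thm:avg}). This solves the single-antenna optimization problem of \cite{MH} for all such $m$. We also show that the statement fails for $m\le2$ (Proposition \ref{prop:m2}).

\item We obtain the minimum bit energy under the peak constraint, and we bound the cost of training uniformly in the block length (Theorem \ref{thm:train} and Corollary \ref{cor:energy}).
\end{itemize}

Our methods have antecedents for channels without fading. The optimality of a single sphere for the vector Gaussian channel was studied by Rassouli and Clerckx \cite{RC}, and through estimation theory by Dytso \emph{et al.} \cite{DAPS}; there it holds only below an amplitude threshold. The variation diminishing property \cite{Karlin} was used to count mass points in \cite{DYPS}. We also use a derivative formula of the type introduced in \cite{GSV} and a Bayesian Cram\'er-Rao argument \cite{VT}. What makes the results hold at every $\tsnr$ is the combination of the bounds in Lemmas \ref{lem:vt} and \ref{lem:gain}, and the differential inequality in Lemma \ref{lem:key}.

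Section \ref{sec:model} describes the channel, and Section \ref{sec:kt} gives the optimality condition. The peak and average power limited cases are solved in Sections \ref{sec:peak} and \ref{sec:avg}. Training and energy efficiency are treated in Section \ref{sec:train}, and Section \ref{sec:concl} concludes. The remaining proofs are in the Appendix.

\section{Channel Model}\label{sec:model}

In each block, the transmitter sends $\x\in\mathbb{C}^m$ and the receiver observes the $m\times N$ matrix
\begin{gather}
\Y=\x\h^{T}+\Z .
\end{gather}
The entries of $\h\in\mathbb{C}^N$ and $\Z$ are independent $\CN(0,1)$ variables, drawn anew in each block and unknown at both ends. Other fading and noise variances are absorbed by rescaling. The input satisfies
\begin{gather}
E\{\|\x\|^2\}\le S \quad\text{and}\quad \|\x\|^2\stackrel{\text{a.s.}}{\le}A,
\end{gather}
where $0<S<\infty$ and $S\le A\le\infty$. We set $\tsnr=S/m$. The choice $A=S$ is the peak constraint of \cite{Gursoy}, and $A=\infty$ is the average constraint of \cite{MH}. The capacity in nats per symbol is $C=\frac1m\sup I(\x;\Y)$.

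Throughout, $n=m-1$. The variables $G_k$ are independent and gamma distributed with shape $k$ and unit scale. The norm of a matrix is the Frobenius norm, and $d\bv$ is the uniform probability measure on the unit sphere of $\mathbb{C}^m$. To a block energy $t\ge0$ we associate
\begin{gather}
\sigma=1+t \quad\text{and}\quad b=\frac{t}{1+t}.
\end{gather}

\section{Isotropic Signaling and the Kuhn-Tucker Condition}\label{sec:kt}

Let $P_\x$ be the output law given $\x$, and put $\W=\Y\Y^\dd$ and $\rho(\bv)=\bv^\dd\W\bv$. For $\x=\sqrt t\,\bv$ with $\|\bv\|=1$,
\begin{gather}
\frac{dP_\x}{dP_{\mathbf 0}}=\sigma^{-N}e^{b\rho(\bv)}
\quad\text{and}\quad
D(P_\x\|P_{\mathbf 0})=N(t-\log\sigma).
\end{gather}
If $\bv$ is uniform, the output law $Q_t$ satisfies
\begin{gather}
\frac{dQ_t}{dP_{\mathbf 0}}=\sigma^{-N}e^{\psi_t},
\qquad
\psi_t=\log\int e^{b\rho(\bv)}\,d\bv ,
\qquad 0\le\psi_t\le b\tr\W .
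\end{gather}
The function $\psi_t$ depends only on the eigenvalues of $\W$. The expectation of such a function under $P_\x$ depends only on $s=\|\x\|^2$, and is denoted by $E_s$.

An input is \emph{isotropic} if its direction is uniform and independent of its energy. If the energy has law $\mu$, the output law is $Q_\mu=\int Q_t\,d\mu(t)$, and we write
\begin{gather}
i(s;\mu)=D(P_\x\|Q_\mu),\qquad \|\x\|^2=s.
\end{gather}
When $\mu$ is the point mass at $t$, we write $i(s,t)$ instead. Thus
\begin{gather}\label{eq:ist}
i(s,t)=N\big(s-\log(1+s)\big)+N\log\sigma-E_s\{\psi_t\},
\end{gather}
and the mutual information of the uniform input on the sphere of energy $t$ is
\begin{gather}\label{eq:It}
I(t)=i(t,t)=Nt-E_t\{\psi_t\}.
\end{gather}

The next lemma collects standard facts \cite{MH,Smith,Abou}. Since $P_\x$ depends only on $\x\x^\dd$, an optimal input can be unique only up to a common phase of its entries.

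\begin{lemma}\label{lem:kt}
(a) If $A<\infty$, there is an optimal input that is isotropic.

(b) If $A<\infty$, an admissible isotropic input with energy law $\mu$ is optimal if and only if there is $\lambda\ge0$ such that $\lambda(S-\int s\,d\mu)=0$ and every point in the support of $\mu$ maximizes
\begin{gather}
\Phi(s)=i(s;\mu)-\lambda s \quad\text{over } [0,A].
\end{gather}

(c) For $A\le\infty$, if some optimal input is bounded, then all optimal inputs have the same law of $\x\x^\dd$.
\end{lemma}

\pf See Appendix \ref{app:kt}.

\section{Capacity in the Peak Power Limited Case}\label{sec:peak}

\begin{theorem}\label{thm:peak}
Let $A=S=m\,\tsnr$. If $m\ge\max\{N+1,3\}$, then at every $\tsnr$ the uniform distribution on the sphere $\|\x\|^2=A$ is the optimal input, uniquely up to a common phase, and
\begin{gather}
C=\frac1m\,I(m\,\tsnr).
\end{gather}
For every other pair $(m,N)$, this input is not optimal once the $\tsnr$ is sufficiently large.
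\end{theorem}

For $N=1$, let ${}_1F_1(1;m;z)=\sum_{j\ge0}n!\,z^j/(n+j)!$. Then $e^{\psi_t}={}_1F_1(1;m;b\|\y\|^2)$, and the theorem reads
\begin{gather}
C=\tsnr-\frac1m E\Big\{\log{}_1F_1\Big(1;m;\,AG_1+\frac{A}{1+A}G_n\Big)\Big\},\qquad m\ge3 .
\end{gather}

We must show that $i(s,t)\le I(t)$ whenever $s\le t$. We do so by keeping the transmitted energy $s$ fixed and increasing the energy $t$ of the reference distribution. This produces two terms, which are bounded separately.

Let $\langle\cdot\rangle_t$ denote the average over $\bv$ with density $e^{b\rho(\bv)-\psi_t}$. This is the posterior law of $\bv$ when $\x=\sqrt t\,\bv$ and $\bv$ is uniform. For that input, let $\T=\bv\bv^\dd\Y$ and define the minimum mean-square error
\begin{gather}
\mm(t)=E\{\|\T-\langle\T\rangle_t\|^2\}.
\end{gather}

\begin{lemma}\label{lem:deriv}
For all $s,t\ge0$,
\begin{gather}\label{eq:deriv}
\frac{\partial i(s,t)}{\partial t}=\frac{N\sigma-E_s\{\langle\rho\rangle_t\}}{\sigma^2}
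\quad\text{and}\quad
I'(t)=\frac{\partial i(s,t)}{\partial s}\Big|_{s=t}=\frac{t\,\mm(t)}{\sigma^2}.
\end{gather}
\end{lemma}

\pf Differentiation under the expectations is allowed because $0\le\rho\le\tr\W$. The first formula follows from (\ref{eq:ist}) and $db/dt=\sigma^{-2}$. It vanishes at $s=t$, since $E_t\{\langle\rho\rangle_t\}=E\{\|\T\|^2\}=N\sigma$. Hence $I'(t)=\partial_s i(s,t)|_{s=t}$.

For $\x=\sqrt s\,\be$ with $\|\be\|=1$, the output can be realized as $\Y=(\I+(\sqrt{1+s}-1)\be\be^\dd)\Z$. Then $\partial_s\Y=\be\be^\dd\Y/(2(1+s))$, so that
\begin{gather*}
\partial_s\psi_t=\frac{b}{1+s}\,\Re\tr\big(\langle\bv\bv^\dd\Y\rangle_t^\dd\,\be\be^\dd\Y\big).
\end{gather*}
Put $s=t$ and let $\be$ be uniform. The conditional mean of $\be\be^\dd\Y$ given $\Y$ is $\langle\T\rangle_t$. Therefore
\begin{gather*}
\partial_sE_s\{\psi_t\}\big|_{s=t}=\frac b\sigma E\{\|\langle\T\rangle_t\|^2\}=\frac b\sigma\big(N\sigma-\mm(t)\big),
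\end{gather*}
and (\ref{eq:ist}) gives $I'(t)=Nb-\frac b\sigma(N\sigma-\mm(t))=t\,\mm(t)/\sigma^2$. \epf

\begin{lemma}\label{lem:vt}
Let $m\ge2$. Let $w>0$ be smooth on $[0,\infty)$ with $w$ and $w'$ bounded, and let $u(\rho)=\rho\,w(\rho)$. Then, with $\rho=\sigma G_N$ on the right-hand side,
\begin{gather}\label{eq:vt}
\mm(t)\ge\frac{n\,(E\{u\})^2}{E\big\{(bu+u')^2+(N-1)u^2/\rho^2+n\,u^2/\rho\big\}} .
\end{gather}
\end{lemma}

\pf See Appendix \ref{app:vt}.

\begin{lemma}\label{lem:gain}
Let $c=m(N+1)+2$. For all $s,t\ge0$,
\begin{gather}
E_s\{\langle\rho\rangle_t\}\ge N+\frac{Nnt}{m+ct}.
\end{gather}
\end{lemma}

\pf See Appendix \ref{app:gain}.

\emph{Proof of Theorem \ref{thm:peak}}: By Lemmas \ref{lem:deriv} and \ref{lem:gain},
\begin{gather}
\frac{\partial}{\partial t}\big(I(t)-i(s,t)\big)\ge\frac{Nt}{\sigma^2}\Big(\frac{\mm(t)}{N}-1+\frac{n}{m+ct}\Big).
\end{gather}
The difference $I(t)-i(s,t)$ is zero at $t=s$. Suppose that
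\begin{gather}\label{eq:goal}
1-\frac{\mm(t)}{N}\le\frac{n}{m+ct}\qquad\text{for all } t\ge0 .
\end{gather}
Then $i(s,A)\le I(A)$ for all $s\le A$, and Lemma \ref{lem:kt} with $\lambda=0$ gives optimality and uniqueness.

To verify (\ref{eq:goal}), take $u(\rho)=\rho$ in Lemma \ref{lem:vt}. Since $E\{\rho\}=N\sigma$ and $E\{\rho^2\}=N(N+1)\sigma^2$, we obtain $\mm(t)/N\ge n\sigma^2/(Nt^2+\sigma^2+n\sigma)$. Hence (\ref{eq:goal}) holds at $t$ if
\begin{gather}\label{eq:poly}
\big((N+1-n)t^2-(n-2)t+1\big)(m+ct)\le n\,(Nt^2+\sigma^2+n\sigma).
\end{gather}
The right-hand side is at least $m+n(n+2)t$.

Let $m\ge N+2$. Then $N+1\le n$, $n\ge2$ and $c\le mn+2$. The left-hand side of (\ref{eq:poly}) is at most
\begin{gather*}
(1-(n-2)t)(m+ct)\le m+(c-(n-2)m)t\le m+2(n+2)t ,
\end{gather*}
so (\ref{eq:poly}) holds for all $t$. The boundary case $m=N+1\ge3$ requires other choices of $u$ and is treated in Appendix \ref{app:boundary}. The last assertion of the theorem is proved in Appendix \ref{app:necess}. \epf

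\section{Capacity in the Average Power Limited Case}\label{sec:avg}

In this section $N=1$, and the peak constraint may be present or absent. For $d\ge S$, consider the \emph{on-off input} that is uniform on the sphere $\|\x\|^2=d$ with probability $S/d$ and is zero otherwise. The density of its output law with respect to $P_{\mathbf 0}$ is the following function of $R=\|\y\|^2$:
\begin{gather}
M_d(R)=1-\frac Sd+\frac{S}{d(1+d)}\;{}_1F_1\Big(1;m;\frac{dR}{1+d}\Big).
\end{gather}
Its mutual information is $E\{D(P_\x\|P_{\mathbf 0})\}$ minus the divergence of the output law from $P_{\mathbf 0}$, namely
\begin{gather}\label{eq:Iook}
I_{ook}(d)=S\Big(1-\frac{\log(1+d)}{d}\Big)-\int_0^\infty\frac{R^{m-1}e^{-R}}{(m-1)!}\,M_d(R)\log M_d(R)\,dR .
\end{gather}

\begin{theorem}\label{thm:avg}
Let $N=1$ and $m\ge3$. For every $0<S<\infty$ and $S\le A\le\infty$,
\begin{gather}
C=\frac1m\max_{S\le d\le A,\ d<\infty}I_{ook}(d).
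\end{gather}
The maximizer is unique, and the corresponding on-off input is the only optimal input up to a common phase.
\end{theorem}

The proof shows that the Kuhn-Tucker function is first convex and then concave in the energy, for \emph{every} energy law. Fix a law $\mu$ that is not concentrated at zero. The density of $Q_\mu$ with respect to $P_{\mathbf 0}$ is
\begin{gather}\label{eq:M}
M(R)=\sum_{j\ge0}\frac{\alpha_jR^j}{(n+j)!},\qquad \alpha_j=n!\int(1-b)\,b^j\,d\mu(t).
\end{gather}
By the Cauchy-Schwarz inequality, $\alpha_{j+1}/\alpha_j$ is nondecreasing in $j$, and it lies in $(0,1]$. Moreover, $M(R)=\int(1-b)E\{e^{b\beta R}\}\,d\mu(t)$ with $\beta\sim\mathrm{Beta}(1,n)$. So $M$ is the moment generating function of a positive measure on $[0,1]$. Put $L=\log M$, so that $0\le L'\le1$ and $0\le L''\le1$, and define
\begin{gather}\label{eq:theta}
V(R)=R^2L''(R),\qquad
\theta(R)=R^2\!\int_0^\infty\! z(1+z)^ne^{-Rz}\,dz=\sum_{k=0}^n\frac{(k+1)\,n!}{(n-k)!}\,R^{-k}.
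\end{gather}
The function $\theta$ has strictly negative derivative.

\begin{lemma}\label{lem:key}
Let $n\ge2$. At every $R>0$ at which $V(R)\le\theta(R)$, we have $V'(R)>\theta'(R)$.
\end{lemma}

\pf Fix $R$, and put $a_k=R^kM^{(k)}(R)/M(R)$ and $a=a_1>0$. Then
\begin{gather}\label{eq:RV}
V=a_2-a^2\quad\text{and}\quad RV'=2V+a_3-3aV-a^3 .
\end{gather}
We bound $a_3$ from below in two ways. Since $M$ is the moment generating function of a measure on $[0,1]$, the Cauchy-Schwarz inequality gives $a_3\ge a_2^2/a$. Hence
\begin{gather}\label{eq:first}
RV'\ge V\Big(2-a+\frac Va\Big).
\end{gather}

For the second bound, let $J$ be the random integer whose probabilities $p_j$ are proportional to the terms of the series (\ref{eq:M}). Its factorial moments are the $a_k$. Also $(n+j+1)p_{j+1}=r_jp_j$, where $r_j=R\alpha_{j+1}/\alpha_j$ is nondecreasing and at most $R$. Shifting the summation index gives
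\begin{align}
E\{r_J(J+1)\}&=E\{(n+J)J\}=a_2+(n+1)a,\label{eq:shift1}\\
E\{r_JJ(J+1)\}&=E\{(n+J)J(J-1)\}=a_3+(n+2)a_2 .
\end{align}
The increasing sequences $r_j$ and $j$ have nonnegative covariance under the weights $(j+1)p_j$. Therefore
\begin{gather*}
\big(a_3+(n+2)a_2\big)(a+1)\ge\big(a_2+(n+1)a\big)(a_2+2a).
\end{gather*}
Substituting $a_2=V+a^2$ and using (\ref{eq:RV}), this becomes
\begin{gather}\label{eq:second}
RV'\ge\frac{(n-V)(a^2-V)}{a+1}.
\end{gather}
In addition, (\ref{eq:shift1}) and $r_j\le R$ yield
\begin{gather}\label{eq:third}
V-n\le(a+1)(R-n-a).
\end{gather}

If $a\le2$ or $a^2\le V$, then $V'\ge0$ by (\ref{eq:first}). If $a^2>V$ and $V\le n$, then $V'\ge0$ by (\ref{eq:second}). In these cases we are done, because $\theta'<0$.

It remains to consider $a>2$ and $a^2>V>n$. Now (\ref{eq:third}) gives $R>n+a>n+2$, so
\begin{gather}\label{eq:squeeze}
n<V\le\theta(R)<\theta(n+2).
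\end{gather}
Let $F(R)=\sum_{k=0}^n\frac{n!}{(n-k)!}R^{-k}$. Comparing coefficients shows that $\theta(R)=R-(R-n-1)F(R)$. Hence $\theta(n+2)-n=2-F(n+2)$. For $n\ge4$,
\begin{gather*}
F(n+2)\ge1+\frac n{n+2}+\frac{n(n-1)}{(n+2)^2}\ge2,
\end{gather*}
which contradicts (\ref{eq:squeeze}).

For $n=2$ and $n=3$, the difference $\theta(n+2)-n$ equals $3/8$ and $14/125$, so $V-n\le3/8$. The values of $\theta(11/2)$ are $233/121$ and $3767/1331$, each smaller than the corresponding $n$. Hence $R<11/2$ and $a<7/2$. By (\ref{eq:second}) and $V>1$,
\begin{gather*}
RV'\ge-(V-n)(a-1)\ge-\frac{15}{16},
\qquad\text{while}\qquad
R\theta'\le-\frac4R-\frac{12}{R^2}<-1 .
\end{gather*}
This completes the proof. \epf

\begin{proposition}\label{prop:shape}
Let $N=1$ and $m\ge3$, and let $\mu$ not be concentrated at zero. There is $s_*\in[0,\infty]$ such that the second derivative of $s\mapsto i(s;\mu)$ is positive on $[0,s_*)$ and negative on $(s_*,\infty)$.
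\end{proposition}

\pf We have $i(s;\mu)=s-\log(1+s)-E\{L((1+s)G_1+G_n)\}$. Put $R_s=(1+s)G_3+G_n$. Differentiating twice and absorbing the factor $G_1^2$ into the gamma density gives
\begin{gather*}
i''(s;\mu)=\frac1{(1+s)^2}-2E\{L''(R_s)\}.
\end{gather*}
Since $E\{e^{-zR_s}\}=(1+(1+s)z)^{-3}(1+z)^{-n}$, the definition (\ref{eq:theta}) gives
\begin{gather*}
2E\Big\{\frac{\theta(R_s)}{R_s^2}\Big\}=\int_0^\infty\frac{2z\,dz}{(1+(1+s)z)^3}=\frac1{(1+s)^2}.
\end{gather*}
Therefore
\begin{gather}
i''(s;\mu)=-2E\{g(R_s)\},\qquad g(R)=\frac{V(R)-\theta(R)}{R^2}.
\end{gather}
The function $g$ is negative near zero. By Lemma \ref{lem:key}, either it is negative everywhere, or it is negative below some $R_0$ and positive above it.

The density of $R_s$ is proportional to $R^{n+2}e^{-R}\,{}_1F_1\big(3;n+3;\tfrac{sR}{1+s}\big)$, and the last factor is a power series in $sR/(1+s)$ with positive coefficients. So for $s_2>s_1$ the ratio $\Lambda(R)$ of the densities of $R_{s_2}$ and $R_{s_1}$ is strictly increasing. If $i''(s_1;\mu)\le0$, then $R_0$ exists, and
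\begin{gather*}
E\{g(R_{s_2})\}=E\{g(R_{s_1})\Lambda(R_{s_1})\}>\Lambda(R_0)\,E\{g(R_{s_1})\}\ge0 .
\end{gather*}
Thus $i''(s_2;\mu)<0$, and we may take $s_*=\inf\{s:i''(s;\mu)\le0\}$. \epf

\emph{Proof of Theorem \ref{thm:avg}}: Let $A<\infty$, and take $\mu$ and $\lambda$ from Lemma \ref{lem:kt}. The capacity is positive, so Proposition \ref{prop:shape} applies to $\mu$. With $s_0=\min\{s_*,A\}$, the function $\Phi$ is strictly convex on $[0,s_0]$ and strictly concave on $[s_0,A]$. It has no maximizer in $(0,s_0)$ and at most one in $[s_0,A]$. Hence $\mu$ is supported on $\{0,d\}$ for some $d\in(0,A]$.

If the mean of $\mu$ were smaller than $S$, then $\lambda=0$, and $\mu$ would be optimal under the peak constraint alone. By Theorem \ref{thm:peak} it would be the point mass at $A\ge S$, a contradiction. So the mass at $d$ equals $S/d$, and the formula follows.

Now let $A=\infty$, and let $H$ denote the binary entropy function. The Gaussian bound gives $I(d)\le m\log(1+d/m)$, so
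\begin{gather*}
I_{ook}(d)\le H(S/d)+\frac Sd\,m\log(1+d/m)\to0\qquad(d\to\infty).
\end{gather*}
The continuous function $I_{ook}$ therefore attains its maximum on $[S,\infty)$. Given any admissible $\x$ and any $A'\ge S$, let $\x'$ equal $\x$ on the event $\{\|\x\|^2\le A'\}$ and zero otherwise, and let $q$ be the probability of the complementary event. Condition on the indicator of this event. Using the concavity of mutual information for one term and the Gaussian bound for the other, we get
\begin{gather*}
I(\x;\Y)\le H(q)+I(\x';\Y')+E\{\|\x\|^2\,1\{\|\x\|^2>A'\}\},
\end{gather*}
where $\Y'$ is the output for $\x'$. The middle term is at most $\max_dI_{ook}(d)$ by the first part, and the other two vanish as $A'\to\infty$. In both cases, the uniqueness statements follow from Lemma \ref{lem:kt}(c). \epf

Proposition \ref{prop:shape} also decides when the transmitter should never be silent.

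\begin{corollary}\label{cor:const}
Let $N=1$, $m\ge3$ and $A>S$. The uniform input on the sphere $\|\x\|^2=S$ is optimal if and only if
\begin{gather}\label{eq:const}
D(P_{\mathbf 0}\|Q_S)\le I(S)-S\,I'(S).
\end{gather}
\end{corollary}

\pf It suffices to consider finite $A$, since by Theorem \ref{thm:avg} the capacity for $A=\infty$ is attained at some finite $A$. As $S$ is an interior point of $[0,A]$, Lemma \ref{lem:deriv} forces $\lambda=I'(S)\ge0$. Then (\ref{eq:const}) says that $\Phi(0)\le\Phi(S)$, which is necessary. If it holds, the stationary point $S$ cannot lie in $(0,s_*]$, because strict convexity would give $\Phi(0)>\Phi(S)$. So $S$ maximizes $\Phi$ on the concave part. On the convex part, $\Phi$ is at most $\max\{\Phi(0),\Phi(s_*)\}\le\Phi(S)$. \epf

The restriction on the block length in Theorem \ref{thm:avg} is necessary.

\begin{proposition}\label{prop:m2}
Let $N=1$, $A=\infty$ and $m\in\{1,2\}$. For all sufficiently large $S$, no isotropic input with a single nonzero energy level is optimal.
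\end{proposition}

\pf See Appendix \ref{app:m2}.

\section{Energy Efficiency and the Cost of Training}\label{sec:train}

We return to the peak constraint $A=S=m\,\tsnr$ with $N$ receive antennas. An input is \emph{training-based} if its first entry is a deterministic pilot $\sqrt{\delta A}$ with $\delta\in[0,1]$. Let $C_t$ be the supremum of $\frac1mI(\x;\Y)$ over such inputs, including the choice of $\delta$. For $N=1$ this is the training-based capacity of \cite[Sec.~V]{Gursoy}, because the channel estimate is a sufficient statistic of the received pilot.

\begin{theorem}\label{thm:train}
Let $m\ge\max\{N+1,3\}$. At every $\tsnr>0$,
\begin{gather}
0<C-C_t\le\frac1m\log\Big(1+\frac{N\,\tsnr}{3}\Big).
\end{gather}
\end{theorem}

\pf The laws of training-based inputs form a weakly compact set, on which mutual information is weakly continuous (Appendix \ref{app:kt}). So $C_t$ is attained. By Theorem \ref{thm:peak}, every input that achieves $C$ has $|x_1|^2/A\sim\mathrm{Beta}(1,n)$, and so is not training-based. Hence $C_t<C$.

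For the upper bound, rotate the phase of the optimal input so that $\x=\sqrt A\,(\sqrt\delta,\sqrt{1-\delta}\,\bv_d)$. Here $\delta\sim\mathrm{Beta}(1,n)$, and $\bv_d$ is an independent uniform unit vector in $\mathbb{C}^n$. Given $\delta$, this input is training-based. Therefore
\begin{gather*}
mC=I(\delta;\Y)+I(\bv_d;\Y|\delta)\le I(\delta;\Y|\bv_d,\h)+mC_t .
\end{gather*}
Given $\bv_d$ and $\h$, the channel from $\delta$ is a real two-dimensional Gaussian channel with input $\sqrt A\|\h\|(\sqrt\delta,\sqrt{1-\delta})$ and noise variance $1/2$ per dimension. The Gaussian bound and Jensen's inequality give
\begin{gather*}
I(\delta;\Y|\bv_d,\h)\le\log\Big(1+AN\big(\Var\sqrt\delta+\Var\sqrt{1-\delta}\,\big)\Big).
\end{gather*}
Using $\Gamma(m+\frac12)\le\sqrt m\,\Gamma(m)$ and $n\ge2$,
\begin{gather*}
\Var\sqrt\delta=\frac1m-\frac\pi4\,\frac{\Gamma(m)^2}{\Gamma(m+\frac12)^2}\le\frac{1-\pi/4}{m},
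\qquad
\Var\sqrt{1-\delta}=\frac{n}{m(2n+1)^2}\le\frac{2}{25m}.
\end{gather*}
The sum is less than $1/(3m)$, and $A=m\,\tsnr$. \epf

The proof explains the small loss seen numerically in \cite{Gursoy}. The optimal noncoherent input is already a training-based input whose pilot power is random. Fixing that power sacrifices only the information carried by one real variable.

The bit energy at a given $\tsnr$ is $E_b/N_0=\tsnr\log2/C$. Let $\eta=\sup_{\tsnr}C/\tsnr$ and $\eta_t=\sup_{\tsnr}C_t/\tsnr$. The minimum bit energies without and with a pilot are then $\log2/\eta$ and $\log2/\eta_t$.

\begin{corollary}\label{cor:energy}
Let $m\ge\max\{N+1,3\}$. Under the peak constraint,
\begin{gather}
\Big(\frac{E_b}{N_0}\Big)_{\min}=\min_{t>0}\frac{t\log2}{I(t)}
\qquad\text{and}\qquad
0\le\eta-\eta_t\le\frac{N}{3m}.
\end{gather}
The minimum is attained at a positive $\tsnr=t/m$ that satisfies $t^2\mm(t)=(1+t)^2I(t)$.
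\end{corollary}

\pf Since $\mm(t)\le N\sigma$, Lemma \ref{lem:deriv} gives $I(t)=O(t^2)$ as $t\to0$. Also $I(t)=O(\log t)$ as $t\to\infty$. So $I(t)/t$ has an interior maximum, at which $tI'(t)=I(t)$. The rest follows from Theorems \ref{thm:peak} and \ref{thm:train} and $\log(1+z)\le z$. \epf

\section{Conclusion}\label{sec:concl}

We have determined the capacity and the optimal input of the noncoherent Rayleigh block fading channel at every $\tsnr$ in two settings. Under a peak constraint, a single sphere is optimal at all $\tsnr$ values exactly when $m\ge\max\{N+1,3\}$. Under an average constraint with one receive antenna, on-off signaling is optimal at all $\tsnr$ values exactly when $m\ge3$. Using the first result, we have obtained the minimum bit energy under the peak constraint. We have also shown that a pilot always loses rate, but that its cost per block is bounded independently of the block length.

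Our results are confined to one transmit antenna. They do not identify the optimal input for block lengths below the stated thresholds, or under an average constraint with several receive antennas. In the latter case the output no longer reduces to the scalar $\|\y\|^2$, on which Lemma \ref{lem:key} relies.

\appendix

\subsection{Proof of Lemma \ref{lem:kt}}\label{app:kt}

Let $A<\infty$. For any admissible input with output law $Q$, the ratio $f=dQ/dP_{\mathbf 0}$ lies between $(1+A)^{-N}$ and $\exp(\frac A{1+A}\tr\W)$, and
\begin{gather*}
I(\x;\Y)=N\,E\{\|\x\|^2-\log(1+\|\x\|^2)\}-\int f\log f\,dP_{\mathbf 0} .
\end{gather*}
Weak convergence of inputs implies pointwise convergence of $f$, and the two bounds give an integrable majorant of $|f\log f|$. So $I(\x;\Y)$ is weakly continuous on the weakly compact set of admissible inputs, and it attains its maximum. It is concave and invariant under unitary rotations of $\x$. Averaging a maximizer over rotations proves (a).

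If the condition in (b) holds, every admissible input satisfies
\begin{gather*}
I(\x;\Y)\le E\{D(P_\x\|Q_\mu)\}\le\max_{[0,A]}\Phi+\lambda S=\int i(s;\mu)\,d\mu(s),
\end{gather*}
so $\mu$ is optimal. Conversely, let $\mu$ be optimal. The zero input satisfies the average constraint strictly. Hence there is a Lagrange multiplier $\lambda\ge0$, with $\lambda(S-\int s\,d\mu)=0$, such that $\mu$ maximizes the mutual information minus $\lambda$ times the mean energy over all laws on $[0,A]$. By dominated convergence, the derivative of this objective along the segment from $\mu$ to the point mass at $s$ is $\Phi(s)-\int\Phi\,d\mu$. It is nonpositive for every $s$. Since $\Phi$ is continuous, (b) follows.

For (c), mix two optimal inputs using a fair coin. The mixture is admissible, and its mutual information exceeds the optimum by the mutual information between the coin and $\Y$. So the two output laws coincide. For the first column $\y$ of $\Y$ and any $\boldsymbol\xi\in\mathbb{C}^m$, the characteristic function of $2\Re(\boldsymbol\xi^\dd\y)$ at the point $\tau$ is
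\begin{gather*}
e^{-\tau^2\|\boldsymbol\xi\|^2}E\{e^{-\tau^2|\boldsymbol\xi^\dd\x|^2}\}.
\end{gather*}
Thus the output law determines the law of every $|\boldsymbol\xi^\dd\x|^2$, and both inputs are bounded if one is. The coefficients of the polynomials $E\{|\boldsymbol\xi^\dd\x|^{2k}\}$ in $\boldsymbol\xi$ and $\bar{\boldsymbol\xi}$ give all moments of the bounded matrix $\x\x^\dd$, and these determine its law. \epf

\subsection{Proof of Lemma \ref{lem:vt}}\label{app:vt}

Let $\partial_j$ and $\bar\partial_j$ be the Wirtinger derivatives with respect to $v_j$ and $\bar v_j$, and put $\bPi=\I-\bv\bv^\dd$. The operators $v_j\partial_k-\bar v_k\bar\partial_j$ are complex linear combinations of generators of unitary rotations. Applied to any smooth function, they integrate to zero over the sphere.

Let $F$ be smooth with $F(\zeta\bv)=\bar\zeta F(\bv)$ for $|\zeta|=1$, so that $\sum_kv_k\partial_kF=\sum_k\bar v_k\bar\partial_kF-F$. Apply the above operator to $v_kF$ and sum over $k$. This gives the vector identity
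\begin{gather}\label{eq:ibp}
\int\big(\bPi\,\bar\partial F-n\,\bv F\big)\,d\bv=\mathbf 0 .
\end{gather}
Put $\bk=\Y^\dd\bv$, so that $\rho=\|\bk\|^2$, $\T=\bv\bk^\dd$ and $\bar\partial\rho=\Y\bk$. Take for $F$ each entry of the row vector $e^{b\rho}w(\rho)\,\bv^\dd\Y$. Then (\ref{eq:ibp}) says that the matrix
\begin{gather}
\B=\bPi\Y\big((bw+w')\bk\bk^\dd+w\I\big)-n\,w\,\bv\bk^\dd
\end{gather}
satisfies $\langle\B\rangle_t=\mathbf 0$.

Now let $\bv$ be the transmitted direction. Then $E\{\tr(\B^\dd\T)\}=E\{\tr(\B^\dd(\T-\langle\T\rangle_t))\}$, and the Cauchy-Schwarz inequality gives
\begin{gather*}
|E\{\tr(\B^\dd\T)\}|^2\le\mm(t)\,E\{\|\B\|^2\}.
\end{gather*}
Given $\bv$, we have $\bk\sim\CN(\mathbf 0,\sigma\I)$. The matrix $\bPi\Y$ is independent of $\bk$, and has $n$ independent standard Gaussian rows in an orthonormal basis of $\bv^\perp$. Hence $E\{\tr(\B^\dd\T)\}=-nE\{u\}$.

The two terms of $\B$ are orthogonal. The matrix $(bw+w')\bk\bk^\dd+w\I$ has one eigenvalue equal to $(bw+w')\rho+w=bu+u'$, and $N-1$ eigenvalues equal to $w$. So
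\begin{gather*}
E\{\|\B\|^2\}=nE\{(bu+u')^2+(N-1)w^2\}+n^2E\{w^2\rho\},
\end{gather*}
which proves (\ref{eq:vt}). \epf

\subsection{Proof of Lemma \ref{lem:gain}}\label{app:gain}

Let $\omega_1,\ldots,\omega_m$ be the eigenvalues of $\W$. The first two moments of $\rho$ under the uniform measure are
\begin{gather*}
\rho_1=\frac{\tr\W}{m}\quad\text{and}\quad\rho_2=\frac{(\tr\W)^2+\tr\W^2}{m(m+1)}.
\end{gather*}
Put $\nu=\rho_2-\rho_1^2$. Since $e^{b\rho}/(1+b\rho)$ is nondecreasing in $\rho\ge0$, weighting by $e^{b\rho}$ gives a mean at least as large as weighting by $1+b\rho$. That is,
\begin{gather}
\langle\rho\rangle_t\ge f(\W):=\frac{\rho_1+b\rho_2}{1+b\rho_1}=\rho_1+\frac{b\nu}{1+b\rho_1}.
\end{gather}
The function $f$ increases in each eigenvalue. Indeed,
\begin{gather*}
(1+b\rho_1)^2\frac{\partial f}{\partial\omega_j}=\frac1m+b\frac{\partial\rho_2}{\partial\omega_j}+b^2\Big(\rho_1\frac{\partial\rho_2}{\partial\omega_j}-\frac{\rho_2}m\Big),
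\end{gather*}
and the last bracket is nonnegative because $\partial\rho_2/\partial\omega_j\ge2\tr\W/(m(m+1))$ and $\tr\W^2\le(\tr\W)^2$.

When $\x=\sqrt s\,(1,0,\ldots,0)^T$, the output is distributed as $\Z$ with its first row multiplied by $\sqrt{1+s}$. In this coupling $\Y^\dd\Y$ increases with $s$ in the semidefinite order, and so do the eigenvalues of $\W$. Hence $E_s\{f\}\ge E_0\{f\}$.

Under $P_{\mathbf 0}$, the variable $\rho_1$ has the law of $G_{mN}/m$ and is independent of $\nu/\rho_1^2$. For an independent uniform $\bv$, the variable $\rho(\bv)$ has the law of $G_N$. The law of total variance therefore gives $E_0\{\nu\}=N-N/m=Nn/m$. By Jensen's inequality under the weight $\rho_1^2$,
\begin{gather*}
E_0\Big\{\frac{\nu}{1+b\rho_1}\Big\}\ge\frac{E_0\{\nu\}}{1+b\,E_0\{\rho_1^3\}/E_0\{\rho_1^2\}}=\frac{Nn}{m+b(mN+2)} .
\end{gather*}
Since $E_0\{\rho_1\}=N$ and $b=t/(1+t)$, the lemma follows. \epf

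\subsection{Proof of (\ref{eq:goal}) for $m=N+1\ge3$}\label{app:boundary}

Here $n=N$ and $c=N(N+2)+3$. For $N\ge3$, the bound (\ref{eq:vt}) extends to $u=1$ and $u=\sqrt\rho$. To see this, take $w=(\rho+\epsilon)^{-1}$ or $w=(\rho+\epsilon)^{-1/2}$ and let $\epsilon\to0$ by dominated convergence. The choice $u=1$ gives
\begin{gather}\label{eq:u1}
\frac{\mm(t)}N\ge\Big(b^2+\frac{N}{(N-1)\sigma}+\frac1{(N-2)\sigma^2}\Big)^{-1}\ge1
\qquad\text{if}\quad\sigma\ge\Big(\frac{N-1}{N-2}\Big)^2 .
\end{gather}

\emph{1) $N\ge4$:} The range $t\ge5/4$ is covered by (\ref{eq:u1}). For $t\le5/4$, we have $t^2-(N-2)t+1\le1-3t/4$. The left-hand side of (\ref{eq:poly}) is then at most $m+(c-3m/4)t\le m+n(n+2)t$, so (\ref{eq:poly}) holds.

\emph{2) $N=3$:} The range $t\ge3$ is covered by (\ref{eq:u1}). Inequality (\ref{eq:poly}) reduces to $18t^3\le26t^2+t+8$, which holds for $t\le4/3$. For $4/3\le t\le3$, the choice $u=\sqrt\rho$ gives
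\begin{gather*}
\frac{\mm(t)}3\ge\frac{225\pi/256}{3-2/\sigma+25/(8\sigma^2)} .
\end{gather*}
The denominator is convex in $1/\sigma$, and it is less than $2.72$ at both endpoints $\sigma=7/3$ and $\sigma=4$. The numerator exceeds $2.76$. So $\mm(t)\ge3$ on this range.

\emph{3) $N=2$:} Take $u=1-e^{-\rho/3}$ and put $z=\sigma/3\ge1/3$, so that $b=1-1/(3z)$. With $\rho=\sigma G_2$,
\begin{gather*}
E\{u\}=\frac{z(z+2)}{(1+z)^2},\qquad
E\{(bu+u')^2\}=b^2+\frac{2b(\frac13-b)}{(1+z)^2}+\frac{(\frac13-b)^2}{(1+2z)^2},\\
E\Big\{\frac{u^2}\rho\Big\}=\frac{2z}{3(1+z)(1+2z)},\qquad
E\Big\{\frac{u^2}{\rho^2}\Big\}=\frac1{\sigma^2}\log\frac{(1+z)^2}{1+2z}\le\frac1{9(1+2z)} .
\end{gather*}
The denominator in (\ref{eq:vt}) is thus at most
\begin{gather*}
\frac{2(18z^4+55z^3+23z^2+2)}{9(1+z)^2(1+2z)^2}.
\end{gather*}
It follows that $1-\mm(t)/2\le q_1(z)/q_2(z)$, where
\begin{align*}
q_1&=2z^5+5z^4+22z^3+14z^2+8z+4,\\
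q_2&=36z^6+182z^5+302z^4+202z^3+50z^2+8z+4 .
\end{align*}
Since $m+ct=33z-8$, we need $2q_2\ge(33z-8)q_1$. The difference equals
\begin{gather*}
6z^6+z^3(215z^2-82z+8)+z(110z^2-132z+40)+(80z^2-92z+40),
\end{gather*}
and each of the three quadratics has negative discriminant. \epf

\subsection{Necessity of the Condition in Theorem \ref{thm:peak}}\label{app:necess}

The remaining pairs are those with $m\le N$, together with $(m,N)=(2,1)$. By Lemma \ref{lem:kt}(b), it suffices to show that $i(0,t)>I(t)$ for large $t$.

Let $m\le N$. Let $\omega$ be the largest eigenvalue of $\W$, with unit eigenvector $\be$. The cap $|\be^\dd\bv|^2\ge1-\epsilon$ has measure $\epsilon^n$. Taking $\epsilon=1/(1+\omega)$ gives $\psi_t\ge b\omega-1-n\log(1+\omega)$. Also $N\sigma\le E_t\{\omega\}\le N(t+m)$. Hence
\begin{gather*}
I(t)\le1+n\log(1+N(t+m)),\qquad\text{whereas}\qquad i(0,t)\ge N\log\sigma-mN .
\end{gather*}
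The claim follows because $n<N$.

Let $(m,N)=(2,1)$, and let $\gamma_E$ be Euler's constant. Then $\psi_t=bR-\log(bR)+\log(1-e^{-bR})$ with $R=\|\y\|^2$. Using $E\{\log G_1\}=-\gamma_E$ and $E\{\log G_2\}=1-\gamma_E$, we find as $t\to\infty$ that
\begin{align}
I(t)&=\log t-1-\gamma_E+o(1),\label{eq:I2}\\
i(0,t)&=\log t-1-\gamma_E-E\{\log(1-e^{-G_2})\}+o(1).\nonumber
\end{align}
The difference $i(0,t)-I(t)$ has a positive limit. \epf

\subsection{Proof of Proposition \ref{prop:m2}}\label{app:m2}

For $m=1$, such an input carries at most $\log2$ nats, whereas the capacity is unbounded in $S$ \cite{LM}.

Let $m=2$. Suppose that, along a sequence $S\to\infty$, the law $\mu$ with mass $p$ at $d$ and mass $1-p$ at zero is optimal. Write $\sigma=1+d$ and $b=d/\sigma$. We have $I(S)\le2C\le\log2+pI(d)$ and $I(d)\le d$. By (\ref{eq:I2}), it follows that $d\to\infty$ and that eventually $p\ge1/d$.

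The law $\mu$ is also optimal under every finite peak constraint $A>\max\{d,S\}$. The multiplier in Lemma \ref{lem:kt} is $\lambda=i'(d;\mu)$, which does not depend on $A$. So $d$ maximizes $\Phi$ over all of $[0,\infty)$. Since $L(R)\le bR$, we have $i(s;\mu)\ge s/\sigma-\log(1+s)-2$. This forces
\begin{gather}\label{eq:lamlow}
\lambda\ge1/\sigma .
\end{gather}

On the other hand, $\lambda=E\{b-L'(R)\}$ with $R=\sigma G_2+G_1$. Here
\begin{gather*}
M(R)=1-p+\frac p\sigma\,\frac{e^{bR}-1}{bR}.
\end{gather*}
With $\kappa(R)=(1-p)/M(R)$, we obtain $L'\ge(1-\kappa)(b-1/R)\ge b-1/R-\kappa$. Hence $\lambda\le E\{1/R\}+E\{\kappa(R)\}$. For the first term,
\begin{gather*}
E\Big\{\frac1R\Big\}=\frac1\sigma-\int_0^\infty\frac{z\,dz}{(1+\sigma z)^2(1+z)}\le\frac1\sigma-\frac{\log\sigma-1}{2\sigma^2}.
\end{gather*}
For the second, put $K=\max\{1,(1-p)\sigma/p\}$. Since $(e^z-1)/z\ge e^{z/2}$ and $b\ge1/2$, we have $\kappa(R)\le\min\{1,Ke^{-R/4}\}$. The density of $R$ is at most $R/\sigma^2$. Integrating gives
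\begin{gather}\label{eq:lamup}
\lambda\le\frac1\sigma+\frac{16(1+\log K)^2-\frac12(\log\sigma-1)}{\sigma^2}.
\end{gather}

Because $K\le\sigma^2$, this implies $\lambda d\le2$ for large $d$. If $p<1$, then $\Phi(0)=\Phi(d)$, and by (\ref{eq:I2}), for large $d$,
\begin{gather*}
-\log(1-p)\ge i(0;\mu)=i(d;\mu)-\lambda d\ge I(d)-2\ge\log\sigma-4 .
\end{gather*}
Thus $(1-p)\sigma\le e^4$, which also holds if $p=1$. So $K$ remains bounded, and (\ref{eq:lamup}) contradicts (\ref{eq:lamlow}) for large $d$. \epf

\end{document}
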